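\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}

\title{The heat trace on rounded polygons:\\ a simple proof of polyhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When smooth domains $\Omega_\e$ converge to a polygon, the constant term of the heat trace jumps. Mazzeo and Rowlett explained this by the polyhomogeneity of the trace on a blowup of the $(t,\e)$ quadrant. We prove their theorem without using the heat kernel or the resolvent of any limiting space. Each $\Omega_\e$ is compared only with domains whose parameter is within a bounded factor of $\e$. This reduces the problem to the classical local heat expansion, geometric series, and separation of variables on a flat rectangle. The proof allows curved sides, varying metrics and asymptotically conic models, with Dirichlet or Neumann conditions.
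\end{abstract}

\section{Introduction}
Let $\Delta\ge0$ be the Dirichlet Laplacian of a compact Riemannian surface $\Omega$, and $H^\Omega(t,z,z')$ the kernel of $e^{-t\Delta}$. If the boundary is smooth, then as $t\searrow0$,
\begin{equation}\label{eq:smooth}
\Tr e^{-t\Delta}\sim\sum_{j\ge0}a_jt^{-1+j/2},\qquad
a_0=\frac{|\Omega|}{4\pi},\quad a_1=-\frac{|\del\Omega|}{8\sqrt\pi},\quad a_2=\frac{\chi(\Omega)}6 .
\end{equation}
Corners change the third coefficient. Let $\Omega_0$ be a compact domain in a smooth surface, with piecewise smooth boundary and interior angles $\alpha_1,\dots,\alpha_k\in(0,2\pi)$. Its heat trace is $a_0t^{-1}+a_1t^{-1/2}+a_2(\Omega_0)+\calO(t^{1/2}\log t)$, where
\begin{equation}\label{eq:corner}
a_2(\Omega_0)=\frac{\chi(\Omega_0)}6+\sum_j\frac{\pi^2-\alpha_j^2}{24\pi\alpha_j}-\frac1{12\pi}\sum_j(\pi-\alpha_j).
\end{equation}
The corner term goes back to Fedosov, Kac and Ray; see \cite{BS} for polygons and \cite[Theorem 1.2]{NRS} for this generality. Thus $a_2$ is discontinuous when the corners are rounded off at a scale $\e\searrow0$. Mazzeo and Rowlett \cite{MR} call this the heat trace anomaly, and account for it by the joint behaviour of the trace in $t$ and $\e$.

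In their setting, $(\Omega_\e,g_\e)$ converges to $(\Omega_0,g_0)$ away from the vertices. Magnified by $1/\e$ at the $j$th vertex, it converges to a smoothly bounded connected region $Z_j\subset\RR^2$ asymptotic to a sector of angle $\alpha_j$. To put this in coordinates, let $Z$ be the disjoint union of the $Z_j$, and $I$ that of the intervals $[0,\alpha_j]$. Write
\[
\Omega_0\setminus\{\text{vertices}\}=Y\cup\big((0,1]_x\times I_\theta\big),\qquad
Z=W\cup\big((0,1]_y\times I_\theta\big),
\]
where $Y$ and $W$ are compact Lipschitz pieces, and $x$ and $1/y$ are radial variables. Set $x=1$ on $Y$ and $y=1$ on $W$. Then $\Omega_\e$ consists of $\{x\ge\e\}\subset\Omega_0$ and $\{y\ge\e\}\subset Z$, identified along the \emph{neck} $[\e,1]_x\times I$ by $xy=\e$. This relation defines $x$ and $y$ on all of $\Omega_\e$.

Call a function \emph{regular} if it is polyhomogeneous (see \S2.1) and continuous up to the boundary; smooth functions are examples. We take the convergence to mean the following, smoothly in the remaining variables.
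\begin{itemize}
\item[(a)] On compact subsets of $\Omega_0\setminus\{\text{vertices}\}$, $g_\e$ is regular in $\e$, with limit $g_0$.
\item[(b)] On compact subsets of $Z$, $\e^{-2}g_\e$ is regular in $\e$, with limit the metric of $Z$.
\item[(c)] On the neck, the matrix of $x^{-2}g_\e$ in the coframe $dx/x,\,d\theta$ is regular in $(x,y)$, and is the identity at $x=y=0$.
\end{itemize}
The family is \emph{self-similar} if these three objects are constant in $\e$ and $(x,y)$. In general the sides may be curved, the metric may depend on $\e$, and $Z$ need only be asymptotically conic. Sides whose polar angles are regular functions of $(x,y)$ are brought to the above form by an affine change of $\theta$.

Let $G(t,\e)$ be the heat trace of $(\Omega_\e,g_\e)$, and let $Q_0$ be the parabolic blowup of the quadrant $\{t\ge0,\ 0\le\e<\e_0\}$ at the origin. The main theorem of \cite{MR} is the following.

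\begin{theorem}\label{th:main}
The lift of $G$ to $Q_0$ is polyhomogeneous conormal at every boundary face and corner. The same holds with Neumann boundary conditions.
\end{theorem}

Their description of the anomaly follows from it.

\begin{theorem}\label{th:fp}
In the Dirichlet case, let $C_2(\tau)$ be the coefficient of $\e^0$ in the expansion of $G(\tau\e^2,\e)$. It is smooth for $\tau>0$, it tends to $a_2(\Omega_0)$ as $\tau\to\infty$, and
\[
C_2(\tau)=c_0\tau^{-1}+c_1\tau^{-1/2}+\tfrac16\chi(\Omega_\e)+\calO(\tau^{1/2})\qquad(\tau\to0),
\]
where $c_j$ is the coefficient of $\e^{2-j}$ in $a_j(\Omega_\e)$. For self-similar families,
\[
C_2(\tau)=\frac{\chi(\Omega_0)}6-\frac1{12\pi}\sum_j(\pi-\alpha_j)
+\sum_j\underset{\e=0}{\mathrm{f.p.}}\int_{Z_j\cap\{|z|<1/\e\}}H^{Z_j}(\tau,z,z)\,dz .
\]
\end{theorem}

\begin{remark}
Two points in \cite{MR} need interpretation. First, their smooth convergence must include regularity in $\e$, as in (a)--(c). To see this, round a convex polygon self-similarly from inside, so that $|\Omega_\e|=|\Omega_0|-c\e^2$ with $c>0$, and then replace $\e$ by $\e(1+1/|\log\e|)$. All the limits are unchanged, but $a_0(\Omega_\e)$ is no longer polyhomogeneous, so neither is $G$. Second, the limit of $C_2$ at $\tau=0$ stated there must be read as a finite part, since $c_0\neq0$ for this self-similar rounding. Note that $\chi(\Omega_\e)=\chi(\Omega_0)$ when the $Z_j$ are simply connected.
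\end{remark}

The proof in \cite{MR} is written for self-similar families. It pastes together the heat kernels of $\e Z$ and $\Omega_0$, and uses the sector formula of \cite{BS} and the resolvent of $Z$ at low energy. The expansion of that resolvent is only sketched, and the pasting error is not expanded in $\e$. Sher \cite{S2} gave a full proof of the analogous theorem for closed manifolds degenerating to an exact cone. It rests on the long-time heat kernel of $Z$ \cite{S1}, hence on the resolvent construction of Guillarmou and Hassell \cite{GH}, and also on the conic heat kernel \cite{Mo} and Melrose's pushforward theorem.

Our proof of Theorem \ref{th:main} uses none of these. Polyhomogeneity can be tested on intervals of length one in $\log\e$, by approximation with exponential polynomials whose coefficients need not be known. Across such an interval the surface hardly changes, except that its neck becomes longer. So there is no model problem to solve on $Z$ or $\Omega_0$, and nothing to match.

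Several ingredients are borrowed. The test reduces to Melrose's characterization of polyhomogeneity by radial vector fields \cite{Me}, and its local form is in the spirit of Campanato's description of H\"older spaces. Lemma \ref{le:local} is the argument of Cheeger, Gromov and Taylor \cite{CGT}. Lemma \ref{le:rect} is an elementary case of Kondrat'ev's expansions \cite{Ko} and of the method of compound expansions \cite{MNP}, which Dauge, Tordeux and Vial \cite{DTV} applied to rounded corners. Replacing part of a domain by its Dirichlet-to-Neumann form is familiar from gluing formul\ae\ such as \cite{BFK}.

The tools are collected in \S2. The Dirichlet results are proved in \S3, and the Neumann case in \S4.

\section{Preliminaries}
Throughout, $h=\sqrt t$ is bounded and $\e$ is small. For $\e$ bounded below, Theorem \ref{th:main} is just \eqref{eq:smooth} with a parameter. The letters $c,C,\delta$ denote positive constants which may change from line to line.

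\subsection{Parabolic blowup and polyhomogeneity}
The space $Q_0$ is covered by the two charts
\begin{equation}\label{eq:charts}
(\rho_1,\rho_2)=(h/\e,\ \e)\qquad\text{and}\qquad(\rho_1,\rho_2)=(\e/h,\ h).
\end{equation}
In both, $\rho_2=0$ is the front face F. The face $\rho_1=0$ is called L in the first chart and R in the second. Let $\calA$ be the space of functions which are bounded together with all their derivatives under $\rho_1\del_{\rho_1}$ and $\rho_2\del_{\rho_2}$. A function is \emph{polyhomogeneous conormal} if it has expansions in terms $\rho_i^\mu(\log\rho_i)^k$ at the faces, of product type at the corner, to which these derivatives may be applied termwise. Only finitely many terms may have $\mathrm{Re}\,\mu$ below any given bound. For a regular function, each term has $\mathrm{Re}\,\mu>0$ or $\mu=k=0$. Smooth functions of regular functions are regular.

An \emph{exponential polynomial} is a finite sum $\sum s^ke^{\mu s}c_{\mu k}$. Consider a uniformly bounded function $\Phi(s)$, $0\le s\le1$, which depends on some parameters, among them a small number $\rho$. Its values lie in a Banach space which may depend on the parameters, but not on $s$. We say that $\Phi$ has \emph{finite type} if for each $N$ there is a polynomial $P\ne0$, independent of the parameters, such that uniformly
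\[
\Phi(s)=p(s)+\calO(\rho^N),\qquad P(\del_s)p=0 .
\]
The exponential polynomial $p$ may depend on the parameters in any way. If in addition $\Phi(s)-\Phi(0)=\calO(\rho^\delta)$, we call $\Phi$ \emph{nearly constant}. Replacing $\rho$ by a positive power changes neither notion.

Sums and products preserve finite type. If $\Phi$ is a nearly constant operator with uniformly bounded inverse, then $\Phi^{-1}$ has finite type, by the geometric series about $\Phi(0)$. Finally, choose a basis $p_i$ of the scalar solutions of $P(\del_s)p=0$ and points $s_i\in[0,1]$ with $p_i(s_j)=\delta_{ij}$. We may always take
\begin{equation}\label{eq:interp}
p(s)=\sum_i p_i(s)\Phi(s_i).
\end{equation}
This is linear in $\Phi$, so finite type survives integration over a parameter against a measure of bounded mass.

\begin{lemma}\label{le:test}
Let $f\in\calA$. Suppose that $f(e^{-s}\rho_1,\rho_2)$ has finite type with $\rho=\rho_1$, and that $f(\rho_1,e^{-s}\rho_2)$ has finite type with $\rho=\rho_2$. Then $f$ is polyhomogeneous conormal.
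\end{lemma}

\begin{proof}
We use the interpolation inequality $\|v\|_{\calC^k}^2\le C\|v\|_{\calC^0}\|v\|_{\calC^{2k}}$ on unit intervals and squares in the variables $\log\rho_i$. Choose $P$ and $p$ with $f(e^{-s}\rho_1,\rho_2)-p(s)=\calO(\rho_1^{8N})$, and put $P_1=P(-\rho_1\del_{\rho_1})$. The $s$-derivatives of this difference are bounded, so interpolation gives $P_1f=\calO(\rho_1^{4N})$. Interpolating again, and treating $\rho_2$ likewise, we get
\[
P_1f\in\rho_1^{2N}\calA,\qquad P_2f\in\rho_2^{2N}\calA,\qquad\text{hence}\qquad P_1P_2f\in\rho_1^N\rho_2^N\calA .
\]
Lower $N$ slightly, so that no factor $\rho_i\del_{\rho_i}-\mu$ of $P_i$ has $\mathrm{Re}\,\mu=N$. Each factor then has a right inverse on $\rho_i^N\calA$: integrate from $0$ if $\mathrm{Re}\,\mu<N$, and from a fixed positive value otherwise. Let $P_i^{-1}$ be the resulting right inverse of $P_i$.

The function $f-P_1^{-1}P_1f$ is annihilated by $P_1$, so it is a finite sum $\sum\rho_1^\mu(\log\rho_1)^kf_{\mu k}(\rho_2)$. This is the expansion at $\rho_1=0$, with remainder in $\rho_1^N\calA$. The operations in $\rho_1$ commute with those in $\rho_2$. Hence the coefficients and the remainder have expansions in $\rho_2$ in turn, and the joint remainder is $P_1^{-1}P_2^{-1}P_1P_2f\in\rho_1^N\rho_2^N\calA$.
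\end{proof}

\subsection{The family of metrics}
Write $\e_s=e^{-s}\e$. We record two consequences of (a)--(c).

\begin{lemma}\label{le:metric}
\emph{(i)} The metric $g_{\e_s}$ is nearly constant on any part of $\Omega_0$ where $\e/x\le C\rho^\delta$, and $\e_s^{-2}g_{\e_s}$ is nearly constant on any part of $Z$ where $\e/y\le C\rho^\delta$. So are their inverses and area forms. The norm is the sup norm given by the metric at $s=0$.

\emph{(ii)} The eigenvalues of $\Omega_\e$, with either boundary condition, satisfy $\lambda_j\ge cj-1$ uniformly in $\e$. So do those of any subdomain, with Dirichlet conditions on the new boundary.
\end{lemma}

\begin{proof}
For (i), substitute $\e_s$, $y=e^{-s}\e/x$ or $x=e^{-s}\e/y$ in the expansion with respect to that variable.

For (ii), use Neumann bracketing with the pieces $Y$, $W$ and the neck. The first two are uniformly bi-Lipschitz to fixed surfaces, except that $W$ is shrunk, which raises its eigenvalues. The map $(x,\theta)\mapsto(x,x\theta)$ is uniformly bi-Lipschitz from each component of the neck onto a trapezoid. This is convex, with diameter and inradius comparable to $1$, so it is uniformly bi-Lipschitz to a disc. Weyl's law on these fixed surfaces leaves at most $C(1+\lambda)$ eigenvalues in $[0,\lambda]$.
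\end{proof}

In particular, $\Tr(1+t\Delta)^{-2}\le C/t$ and $G\le C/t$.

\subsection{Heat operators}
Let $\Gamma$ be the boundary of $\{|\lambda|\le1\}\cup\{|\arg\lambda|\ge3\pi/4\}$. For $\lambda\in\Gamma$, consider the forms
\[
M(f,f')=t^{-1}\int f\overline{f'}\,dA,\qquad q(f,f')=\int\langle df,df'\rangle\,dA+\lambda M(f,f').
\]
The Dirichlet integral is scale invariant, so both depend on $g$ and $t$ only through $g/t$. We norm $L^2$ by $M$, and the form domain by $\|f\|_q^2=\int|df|^2dA+|\lambda|M(f,f)$. Then $q$ is bounded and $|q(f,f)|\ge\frac13\|f\|_q^2$. So $q$, as a map from the form domain to its dual, has uniformly bounded inverse. For fixed $c>0$,
\begin{equation}\label{eq:contour}
e^{-ct\Delta}=\frac1{2\pi i}\int_\Gamma e^{c\lambda}(t\Delta+\lambda)^{-1}\,d\lambda,\qquad(t\Delta+\lambda)^{-1}=q^{-1}M .
\end{equation}
The next lemma lets us work in operator norm.

\begin{lemma}\label{le:trace}
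If a family $X(s)$ of operators on a Hilbert space has finite type, and its $j$th singular value is at most $Ce^{-ctj}$, then $t\,\Tr X(s)$ has finite type.
\end{lemma}

\begin{proof}
Take $p$ as in \eqref{eq:interp}, with $\|X(s)-p(s)\|\le C\rho^{2N}$. This difference is a combination of a fixed number of values of $X$, so its singular values are also at most $C'e^{-c'tj}$. The geometric mean of the two bounds sums to $\calO(\rho^N/t)$.
\end{proof}

\begin{lemma}\label{le:local}
Let $0\le\phi\le1$. Suppose that two surfaces and their boundary conditions agree within distance $d\geq ch$ of $\mathrm{supp}\,\phi$, and that $\Tr\phi(1+t\Delta)^{-2}\le C/t$ on each. Then their values of $t\,\Tr\phi e^{-t\Delta}$ differ by $\calO((h/d)^N)$ for every $N$.
\end{lemma}

\begin{proof}
Split $e^{-t\Delta}=(4\pi)^{-1/2}\int e^{-v^2/4}\cos(vh\sqrt\Delta)\,dv$ with a smooth cutoff which equals $1$ for $|v|\le d/2h$ and is supported in $|v|<d/h$. By finite propagation speed, the first part contributes equally on the two surfaces. The second is a function of $t\Delta$ bounded by $C_N(h/d)^N(1+t\Delta)^{-2}$.
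\end{proof}

The only heat asymptotics needed for Theorem \ref{th:main} are the classical ones \cite{Gr,BG}. On a compact surface with smooth boundary, with either boundary condition,
\begin{equation}\label{eq:classical}
t\,\Tr\phi e^{-t\Delta}=\sum_{j<N}a_j(\phi,g)h^j+\calO(h^N),
\end{equation}
uniformly for $\phi$, $g$ and $g^{-1}$ bounded in $\calC^\infty$. Here $a_j$ is linear in $\phi$, and is the integral over the surface and its boundary of universal smooth expressions in the jets of $\phi$ and $g$. It satisfies $a_j(\phi,r^2g)=r^{2-j}a_j(\phi,g)$.

\subsection{Long rectangles}
Let $\Sigma_\ell=[0,\ell]_u\times I$, $\ell\ge2$, with the flat metric and its Dirichlet form $D$. Its \emph{collars} are $\{u\le1\}$ and $\{\ell-u\le1\}$, each identified with $\Sigma_1$. Here $H^1$ functions are required to vanish for $\theta\in\del I$. Their traces on $\{u=\text{const}\}$ lie in the domain $H^{1/2}$ of $\Lambda^{1/2}$, where $\Lambda=(-\del_\theta^2)^{1/2}$ has the eigenvalues $n\pi/\alpha_j$, $n\geq1$. The harmonic function with traces $f_0,f_1$ at the two ends is
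\begin{equation}\label{eq:harm}
E_\ell(f_0,f_1)=(1-e^{-2\ell\Lambda})^{-1}\big[e^{-u\Lambda}(f_0-e^{-\ell\Lambda}f_1)+e^{-(\ell-u)\Lambda}(f_1-e^{-\ell\Lambda}f_0)\big].
\end{equation}
Put $Jv=(\del_uv,\del_\theta v,v)$. For $\Phi\in L^2(\Sigma_\ell)^3$, define $T_\ell\Phi\in H^1_0(\Sigma_\ell)$ by $D(T_\ell\Phi,v)=\langle\Phi,Jv\rangle$ for all $v\in H_0^1(\Sigma_\ell)$. Both $E_\ell$ and $T_\ell$ are bounded into $H^1$, uniformly in $\ell$. We say that a function of $\ell$ \emph{has an expansion} if for every $N$ it is an exponential polynomial up to $\calO(e^{-N\ell})$.

\begin{lemma}\label{le:rect}
Let $B_1,\dots,B_n$ be $3\times3$ matrices of exponential polynomials in $(u,\ell)$, with coefficients bounded in $\theta$. Then the restriction of
\[
(T_\ell B_nJ)\cdots(T_\ell B_1J)E_\ell
\]
to either collar has an expansion, in the operator norm from $H^{1/2}\oplus H^{1/2}$ to $H^1$.
\end{lemma}

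\begin{proof}
Call a function on $[0,\infty)\times I$ an $L^2$ \emph{profile} if, for every $N$, it is an exponential polynomial in $u$ with coefficients in $L^2(I)$, plus an element of $e^{-Nu}L^2$. Define $H^1$ profiles likewise. Call a family of functions on $\Sigma_\ell$ \emph{compound} if, for every $N$, it is within $\calO(e^{-N\ell})$ in norm of a finite sum of terms $p(\ell)w(u)$ and $p(\ell)w(\ell-u)$, with $p$ a scalar exponential polynomial and $w$ a profile.

The restrictions of a compound family to the collars have expansions. By \eqref{eq:harm}, $E_\ell$ takes data with an expansion to compound families. Each $B_iJ$ takes $H^1$ compound families to $L^2$ ones, because $B_i$ is also an exponential polynomial in $(\ell-u,\ell)$. It remains to show that $T_\ell$ takes $L^2$ compound families to $H^1$ ones. All the operations used are bounded and linear in the data, so the estimates hold in operator norm.

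By symmetry it suffices to treat one profile $\Phi(u)$. Suppose that an $H^1$ profile $w$ solves $(-\del_u^2+\Lambda^2)w=J^*\Phi$ for $u>0$. Then $T_\ell\Phi=w-E_\ell(w(0),w(\ell))$, which is compound.

To find $w$, extend $\Phi$ by zero to $u<0$ and choose $N_0>0$ with $\Phi\in e^{N_0u}L^2$. On the modes with $\Lambda\ge2N_0$, convolve $J^*\Phi$ with $e^{-|u|\Lambda}/2\Lambda$. On the finitely many others take any solution. Each single mode of $w$ solves a scalar equation with constant coefficients, so it is a profile by variation of constants. Thus for a given $N\ge N_0$ we need only consider the modes with $\Lambda\ge2N$.

For $N$ outside a discrete set, $\Phi$ is, on the whole line, an exponential polynomial with exponents $|\mathrm{Re}\,\mu|<N$ plus an element of $e^{-Nu}L^2$. On the modes in question, $|\xi^2+\Lambda^2|\ge c(|\xi|^2+\Lambda^2)$ for $|\mathrm{Im}\,\xi|\le N$. So the first part contributes an exponential polynomial with coefficients in $H^1_0(I)$. By Plancherel's theorem, the second contributes an element of $e^{-Nu}H^1$.
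\end{proof}

\section{Proofs of main theorems}
\noindent{\em Proof of Theorem \ref{th:main}, Dirichlet case.}
Put $\calG(h,\e)=tG(t,\e)$, $h_s=e^{-s}h$ and $t_s=h_s^2$. We apply Lemma \ref{le:test} in the two charts \eqref{eq:charts}. We must show that all derivatives of $\calG$ under $h\del_h$ and $\e\del_\e$ are bounded, and that three functions have finite type:
\[
\begin{array}{lll}
\text{at L:}&\calG(h_s,\e),&\rho=h/\e;\\
\text{at F:}&\calG(h_s,\e_s),&\rho=h+\e;\\
\text{at R:}&\calG(h,\e_s),&\rho=\e/h.
\end{array}
\]

\medskip\noindent{\bf Conormality.}
Identify $\Omega_\e$ with $\Omega_{\e_s}$ by the identity on $Y$ and $W$, and by $x\mapsto x^{1+s/|\log\e|}$ on the neck. Then $\log x$ and $\log y$ move linearly in $s$ with speed at most $1$. So all derivatives in $(s,s')$ of the pullback of $g_{\e_s}/t_{s'}$ are bounded relative to $g_\e/t$. The derivatives of $q$, $M$ and $q^{-1}$ are therefore bounded.

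By \eqref{eq:contour}, the derivatives of $e^{-t\Delta/4}$ are bounded as maps from $L^2$ to the form domain, normed with $\lambda=1$. The inclusion of this space in $L^2$ has singular values $(1+t\lambda_j)^{-1/2}$, whose fourth powers sum to $\calO(1/t)$. By the Leibniz rule and H\"older's inequality for Schatten norms, each derivative of $(e^{-t\Delta/4})^4$ has trace $\calO(1/t)$. Thus $\calG\in\calA$.

\medskip\noindent{\bf The face L.}
Fix a smooth nonincreasing $\psi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi_r=\psi(x/r)$ for $\e\le r\le\frac12$. Let $\phi$ be one of the functions $\psi_r$ with $r=\e$, $\psi_{2r}-\psi_r$ with $r\le\frac14$, or $1-\psi_r$ with $r>\frac14$.

In the metric $r^{-2}g_\e$, a neighbourhood of fixed size of $\mathrm{supp}\,\phi$ has geometry bounded in $\calC^\infty$. Extend it to a smoothly bounded compact surface with such bounds. For $h\le r$, Lemma \ref{le:local} and scaling then give \eqref{eq:classical} for $\phi$ on $\Omega_\e$, with error $\calO((h/r)^N)$. Summing over dyadic scales, we obtain
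\begin{align}
t\,\Tr(1-\psi_r)e^{-t\Delta}&=\sum_{j<N}a_j(1-\psi_r,g_\e)h^j+\calO((h/r)^N),&&h\le r,\label{eq:outer}\\
\calG(h,\e)&=\sum_{j<N}a_j(1,g_\e)h^j+\calO((h/\e)^N),&&h\le\e.\label{eq:left}
\end{align}
By \eqref{eq:left}, $\calG(h_s,\e)$ is a polynomial of degree less than $N$ in $e^{-s}$, up to $\calO(\rho^N)$.

\medskip\noindent{\bf The face F.}
Put $r=\sqrt\rho$ and $r_s=e^{-s}r$, so that $h/r$ and $\e/r$ are at most $\sqrt\rho$. Split the trace on $\Omega_{\e_s}$ using $\psi_{r_s}$ and $1-\psi_{r_s}$.

In the first part, Lemma \ref{le:local} lets us replace $\Omega_{\e_s}$ by $\{x\le3r_s\}$, with error $\calO(\rho^\infty)$. As a subset of $Z$ this is $\{y\ge\e/3r\}$, and neither it nor $\psi_{r_s}$ depends on $s$. On it the metric $g_{\e_s}/t_s=(\e/h)^2\e_s^{-2}g_{\e_s}$ is nearly constant, by Lemma \ref{le:metric}. Hence so are $q$ and $M$, and $q^{-1}M$ has finite type. By \eqref{eq:contour} and Lemma \ref{le:trace}, the first part has finite type.

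For the second part, \eqref{eq:outer} reduces us to the terms $h^ja_j(1-\psi_{r_s},g_{\e_s})$. With $\omega(\xi)=-\xi\psi'(\xi)$, such a term equals
\[
h^ja_j(1-\psi_r,g_{\e_s})+h^j\int_0^sa_j\big(\omega(x/r_v),g_{\e_s}\big)\,dv .
\]
By (c) and scaling, the integrand of $a_j$ on the neck, after integration in $\theta$, is $x^{2-j}dx/x$ times a sum of regular functions of $(x,y)$ multiplied by $x\del_x$-derivatives of the cutoff. The first summand is an integral over the fixed region $x\ge r$, where $h/x$ and $\e/x$ are at most $\sqrt\rho$. Expanding in $y=e^{-s}\e/x$, and in $\e_s$ on $Y$, shows that it has finite type.

The second summand has the form
\[
h^jr^{2-j}\int_0^se^{(j-2)v}\,\gamma_j\big(e^{-v}r,\ e^{v-s}\e/r\big)\,dv,
\]
with $\gamma_j$ regular. Both arguments are at most $\sqrt\rho$. Expanding $\gamma_j$ at the corner makes the integrand an exponential polynomial in $(v,s)$, with fixed exponents and degrees, up to $\calO(\rho^N)$. So this summand has finite type too.

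\medskip\noindent{\bf The face R.}
Put $\sigma=(\e/h)^{1/3}$. Cut $\Omega_{\e_s}$ into the two pieces
\[
U=\{x\ge h\sigma\}\subset\Omega_0,\qquad U'=\{y\ge\sigma\}\subset Z,
\]
which do not depend on $s$, and the rectangle $\Sigma_\ell$ between them, on which
\[
y=\sigma e^{-u},\qquad x=h\sigma e^{u-\ell},\qquad \ell=s+\log(1/\sigma).
\]
Let $\phi$ be the characteristic function of $U$. For $f$ vanishing on $\del\Omega_{\e_s}$, Poincar\'e's inequality on $W$ and on $I$ gives
\begin{equation}\label{eq:hardy}
\int x^{-2}|f|^2\,dA\le C\int|df|^2\,dA
\end{equation}
over $W$ and over any segment of the neck. Off $U$ we have $x\le h\sigma$, so there $M$ is at most $C\sigma^2$ times the Dirichlet integral. In the first two steps, $\lambda\in\Gamma$ is a further parameter, with $|\lambda|\le1/\sigma$.

\smallskip\noindent{\em Step 1: the rectangle.}
On $\Sigma_\ell$ write $q(f,f')=D(f,f')+\langle BJf,Jf'\rangle$. By (c), the gradient block of $B$ is regular in $(x,y)$ and vanishes at $(0,0)$. The only other nonzero entry is $\lambda\sigma^2e^{2(u-\ell)}$ times a regular function. Hence $B=\calO(\sigma^\delta)$. Moreover, up to $\calO(\sigma^N)$, $B$ is a combination of finitely many fixed matrices $B_i$ as in Lemma \ref{le:rect}, with bounded coefficients independent of $s$.

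Given data $f$ at the two ends, let $Sf$ be the extension with $q(Sf,v)=0$ for all $v\in H^1_0(\Sigma_\ell)$. Then
\begin{equation}\label{eq:S}
Sf=E_\ell f-T_\ell BJSf,\qquad\text{so}\qquad S=\sum_{n\ge0}(-T_\ell BJ)^nE_\ell .
\end{equation}
Up to $\calO(\sigma^N)$ this is a combination, with bounded coefficients, of finitely many of the products in Lemma \ref{le:rect}. Since $e^{-\ell}\le\sigma$ and $\del_\ell=\del_s$, the restrictions of $S$ to the collars have finite type. They are nearly constant, because up to $\calO(\sigma^\delta)$ they send $f$ to $e^{-u\Lambda}f_0$ and $e^{-(\ell-u)\Lambda}f_1$.

\smallskip\noindent{\em Step 2: the resolvent on $U$.}
Let $\calH$ be the space of $H^1$ functions on $U\sqcup U'$ which vanish on $\del\Omega_0$ and $\del Z$, with the norm $\|\cdot\|_q$ at $s=0$. Their traces on the two cuts are uniformly bounded in $H^{1/2}$. Each $f\in\calH$ has two extensions to $\Omega_{\e_s}$. One is $Sf$. The other, $\tilde f$, is flat harmonic on each collar and zero between the collars, so on the collars it does not depend on $s$. The two differ by an element of $H^1_0(\Sigma_\ell)$, so we may define
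\[
\hat q(f,f')=q(Sf,Sf')=q(Sf,\tilde f').
\]
The first expression gives $|\hat q(f,f)|\ge c\|f\|_q^2$, so $\hat q$ has uniformly bounded inverse.

The second expression is a sum of integrals over $U$, $U'$ and the collars, and each of them is nearly constant. On the collars this is Step 1. On $U$ and $U'$ it is Lemma \ref{le:metric}(i), since $\e/x\le\sigma^2$ on $U$ and $\e/y\le h\sigma^2$ on $U'$. (On $U'$ the term $\lambda M$ carries an extra factor $e^{-2s}$, but it is $\calO(\sigma)$ by \eqref{eq:hardy}.) Therefore $\hat q^{-1}$ has finite type.

If $w=(t\Delta+\lambda)^{-1}\Phi$ with $\Phi$ supported in $U$, then $w=Sf$, where $f\in\calH$ solves $\hat qf=M\Phi$. Thus $\phi(t\Delta+\lambda)^{-1}\phi=\phi\,\hat q^{-1}M\phi$ has finite type on $L^2(U)$. The range $|\lambda|>1/\sigma$ contributes $\calO(\sigma^\infty)$ to \eqref{eq:contour}. So $\phi e^{-ct\Delta}\phi$ has finite type for every $c>0$.

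\smallskip\noindent{\em Step 3: the trace.}
Fix $m$ and put $H=e^{-t\Delta/m}$. By \eqref{eq:hardy}, $\|(1-\phi)H\|\le C\sigma\|\sqrt{t\Delta}\,H\|\le C_m\sigma$. Since $H$ has trace norm $\calO(1/t)$,
\[
t\,\Tr(H-\phi H)^m=\calO(\sigma^{m-1}).
\]
Multiply out the left side. One term is $t\,\Tr H^m=\calG(h,\e_s)$. Every other term contains $\phi$. By cyclicity and $\phi^2=\phi$, it is $\pm t$ times the trace of a product of operators $\phi H^n\phi$ with $n\ge1$. These terms have finite type by Step 2 and Lemma \ref{le:trace}. As $m$ is arbitrary, $\calG(h,\e_s)$ has finite type. \hfill$\Box$

\bigskip
\noindent{\em Proof of Theorem \ref{th:fp}.}
Smoothness is part of Theorem \ref{th:main}. By \eqref{eq:left}, the expansion of $G$ at L is $\sum a_j(\Omega_\e)\e^{j-2}\tau^{j/2-1}$. The expansion at the corner is of product type, so we may take the coefficient of $\e^0$ termwise. This gives the behaviour as $\tau\to0$.

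Next fix $t$, take $s=0$ in the decomposition used at R, and let $\e\to0$. Let $\zeta$ equal $1$ on $U$, $u/\ell$ on $\Sigma_\ell$, and $0$ elsewhere. On its support $g_\e=(1+o(1))g_0$. On both $\Omega_\e$ and $\Omega_0$, \eqref{eq:hardy} gives
\[
\|d(\zeta f)\|\le(1+C/\ell)\|df\|,\qquad\|(1-\zeta)f\|\le C\sigma\|df\|
\]
in the ordinary $L^2$ norms. Multiplication by $\zeta$ thus transplants test functions in both directions, and each eigenvalue converges by the minimax principle. By Lemma \ref{le:metric}(ii), so does the heat trace.

Hence the restriction of $G$ to R is the heat trace of $\Omega_0$. Write the terms of order zero at F as $\sum_k(\log h)^kb_k(\eta)$, where $\eta=\e/h$. By \eqref{eq:corner}, $b_0=a_2(\Omega_0)+\calO(\eta^\delta)$, and $b_k=\calO(\eta^\delta)$ for $k>0$. Therefore $C_2=\sum_k(-\log\eta)^kb_k(\eta)\to a_2(\Omega_0)$ as $\tau=\eta^{-2}\to\infty$.

For a self-similar family, fix $\tau$ and split the trace using $\psi_{1/4}$. By \eqref{eq:outer}, the outer part has constant term $a_2(1-\psi_{1/4},g_0)$. The cutoff has zero normal derivative, and the Gauss and geodesic curvatures $K$ and $\kappa$ vanish on its support. So by Gauss--Bonnet this term is
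\[
\frac1{12\pi}\Big(\int_{\Omega_0}K+\int_{\del\Omega_0}\kappa\Big)=\frac{\chi(\Omega_0)}6-\frac1{12\pi}\sum_j(\pi-\alpha_j).
\]
Lemma \ref{le:local} applies to plane domains, since their heat kernels are at most $1/4\pi t$. It shows that the inner part is $\int\psi_{1/4}H^{\e Z}(t,z,z)\,dz+\calO(\e^\infty)$.

Replacing $\psi_{1/4}$ here by the characteristic function of $|z|<1$ adds no constant term. Indeed, in the added integral the same lemma replaces the kernel by its half-plane value $(1-e^{-d^2/t})/4\pi t$, where $d$ is the distance to the boundary. The radial weight, integrated parallel to a side, is smooth and even in $d$ near $0$. So only $t^{-1}$ and odd powers of $\sqrt t$ appear. Dilation by $1/\e$ now gives the stated formula. \hfill$\Box$

\section{Neumann boundary conditions}
In the proof of Theorem \ref{th:main}, only the argument at R used the Dirichlet condition. With Neumann conditions $\Lambda$ has a constant mode, and \eqref{eq:hardy} fails. We write the changes for one vertex, of angle $\alpha$; with several vertices, each constant below is chosen separately at each one. Let $\langle f\rangle$ denote the mean in $\theta$.

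Divide the region $x\le h$ into $W$ and $\calO(\ell)$ dyadic segments. The mean of $f$ on the largest segment is $\calO(\|f\|_q)$. By Poincar\'e's inequality, so is the difference of the means on adjacent pieces. Hence all the means are $\calO(\ell\|f\|_q)$, and
\begin{equation}\label{eq:neu}
t^{-1}\int_{\Omega_{\e_s}\setminus U}|f|^2\,dA\le C\sigma^2\ell^2\|f\|_q^2 .
\end{equation}
With $\lambda=1$, this replaces \eqref{eq:hardy} in Step 3. Here and below, powers of $\ell$ enter the final estimates only together with positive powers of $\sigma$, which absorb them.

Let $\calH$ now consist of the $H^1$ functions on $U\sqcup U'$ whose means on the two cuts agree. The same chain of means bounds this common value $\langle f\rangle$ by $C\ell\|f\|_q$, and gives \eqref{eq:neu} over $U'$. The extensions $E_\ell f$ and $\tilde f$ continue the common mean as a constant, and treat the other modes as before.

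Replace $H^1_0(\Sigma_\ell)$ by the space $\calV$ of $H^1$ functions on $\Omega_{\e_s}$ which vanish on $U$ and are constant on $U'$. Every $H^1$ function is uniquely $\tilde f+v$ with $f\in\calH$ and $v\in\calV$, and $D(E_\ell f,v)=0$ for all such $f$ and $v$. Define $T_\ell$ using $\calV$; its norm is $\calO(\ell^2)$. On the nonconstant modes it is as before. The constant mode $w$ of $T_\ell\Phi$ is determined by
\[
w'(u)=\langle\Phi_1\rangle(u)-\int_0^u\langle\Phi_3\rangle,\qquad w(\ell)=0 .
\]
Integration from either end preserves compound families, so Lemma \ref{le:rect} remains true.

Define $Sf\in\tilde f+\calV$ by $q(Sf,v)=0$ for all $v\in\calV$. The value of $v$ on $U'$ is $D(v,(\ell-u)/\alpha)$, so \eqref{eq:S} acquires one more term:
\[
Sf=E_\ell f-T_\ell BJSf-\frac{\ell-u}\alpha\Big(\beta_1(f)+\beta_2\langle Sf\rangle\big|_{u=0}\Big)\quad\text{on }\Sigma_\ell .
\]
Here $\beta_1(f)=\lambda t^{-1}\int_{U'}(f-\langle f\rangle)\,dA$ and $\beta_2=\lambda t^{-1}|U'|$ have finite type and are $\calO(\sigma^\delta)$. The function $\ell-u$ is compound, and the mean at $u=0$ of a compound family has an expansion. So iteration expresses $S$, up to $\calO(\sigma^N)$, through finitely many fixed compound families with coefficients of finite type. It also gives $S-E_\ell=\calO(\sigma^\delta)$.

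In Step 2 the form $\hat q(f,f')=q(Sf,\tilde f')$ gains two terms, because $Sf-f$ is now a constant on $U'$, and $\tilde f'$ is a constant between the collars. Both terms come from $\lambda M$ and are $\calO(\sigma^\delta)$. They have finite type, since the end values and the integral of a compound family have expansions. Thus $\hat q$ is nearly constant. The constant $Sf-f$ on $U'$ is $\calO(\sigma^\delta\|f\|_q)$, so we still have $|\hat q(f,f)|=|q(Sf,Sf)|\ge c\|f\|_q^2$. Finally $Sf=f$ on $U$, so the rest of Steps 2 and 3 is unchanged. This completes the proof of Theorem \ref{th:main}. \hfill$\Box$

\end{document}
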